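\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Self-complementary plane partitions by squaring the variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuperberg and Stembridge showed with representation theory that
complementation of plane partitions in a box is conjugate to the map
$T\mapsto(-1)^{|T|}T$. We prove this by reading one coefficient of one
polynomial in two ways. The proof rests only on the antisymmetry of the
Vandermonde product and the identity $(y-x)(y+x)=y^2-x^2$. A similar argument
applies to transpose-complement plane partitions.
\end{abstract}

Stanley \cite{Stanley} counted self-complementary plane partitions by cutting
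them in half and evaluating the resulting sum with the Littlewood--Richardson
rule. Stembridge \cite{Stembridge:hidden} noticed that the answer is the value
at $q=-1$ of MacMahon's generating function for all plane partitions in the
box. Kuperberg \cite{Kuperberg} and Stembridge \cite{Stembridge:minuscule}
then explained the coincidence: up to a common factor, the two numbers are
traces of conjugate elements of $\mathrm{SL}(a+b)$. The difficulty in their
argument lies in the standard monomial theorem, by which plane partitions
index a basis of an irreducible representation.

Several other proofs are now available. Stanley's Schur function identity
follows from a Pfaffian evaluation of Ishikawa, Okada, Tagawa and Zeng
\cite{IOTZ}, and Ciucu \cite{Ciucu} obtains the product formula by graphical
condensation on a larger family of regions. There is also a combinatorial
route. One cancels the signed count down to domino tableaux \cite{HSS}, passes
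to self-evacuating tableaux \cite{BK,Stembridge:canonical}, and uses the
theorem that evacuation of a rectangular tableau is complementation.
Table~\ref{t:proofs} lists what each approach requires.

The proof given here needs no representations, tableau algorithms, determinant
evaluations or product formulas. We write the signed count as a coefficient of
an alternating polynomial $A$, and multiply $A$ by an explicit product $R$ of
linear factors. One coefficient of $AR$ is a multiple of the signed count, for
reasons of degree. The same coefficient is a multiple of the number of
self-complementary plane partitions, because $R$ turns the Vandermonde product
into its value at the squared variables. An empty box supplies the constant.
The argument consists of Lemmas~\ref{l:walk} and~\ref{l:degree} and the proof
of Theorem~\ref{t:main}; what comes after is supplementary.

The cut into halves is Stanley's, and the weights $i,-i,i,\ldots$ are, up to
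sign, those of Kuperberg's diagonal matrix. Lemma~\ref{l:walk} is a standard
form of the reflection principle \cite{GV,GZ}, and we include its proof. The
multiplier $R$ was suggested by Schur's Pfaffian, as explained in
Section~\ref{s:remarks}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}\hline
Proof & Main inputs \\ \hline
\cite{Stanley,Stembridge:hidden}
  & Littlewood--Richardson rule, MacMahon's formula \\
\cite{Kuperberg,Stembridge:minuscule}
  & Highest weight theory, standard monomial theorem \\
\cite{BK,HSS}
  & Domino tableaux, Bender--Knuth involutions, evacuation \\
\cite{IOTZ}
  & Minor summation, a Pfaffian evaluation, MacMahon's formula \\
\cite{Ciucu}
  & Graphical condensation, MacMahon's formula \\
This paper & Antisymmetry of the Vandermonde product \\ \hline
\end{tabular}
\caption{Routes to the identity $N_\kappa(a,b,c)=N(a,b,c)_{-1}$}
\label{t:proofs}
\end{table}

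\section{Conventions}\label{s:conventions}

We regard a plane partition $T$ in an $a\times b\times c$ box as its sequence
of layers $P_1\supseteq\dots\supseteq P_c$, each a Young diagram in an
$a\times b$ rectangle. Its number of cubes is $|T|$. Complementation $\kappa$
replaces each layer by its complement in the rectangle, rotated by a half
turn, and reverses the order of the layers. We write $N(a,b,c)$ for the number
of plane partitions, $N_\kappa(a,b,c)$ for the number fixed by $\kappa$, and
$N(a,b,c)_{-1}$ for $\sum_T(-1)^{|T|}$. None of these changes when the axes of
the box are permuted. We allow $a=b=0$, in which case all three equal $1$.

Encode a diagram by a word with $a$ ones and $b$ zeros, in which the numbers
of zeros preceding the ones are the row lengths. The empty diagram is
$1^a0^b$, adding a square moves a one to the next place, and complementation
reverses the word. One diagram contains another exactly when each partial sum
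of its word is at most the corresponding partial sum for the other.

Let $\delta=(0,1,\dots,c-1)$. A \emph{walk} of length $n$ is a sequence
$w(0)=\delta,w(1),\dots,w(n)$ of strictly increasing vectors in $\Z^c$ with
$w(t)-w(t-1)\in\{0,1\}^c$. Using the word of $P_k$ as the increments of the
$k$th coordinate identifies plane partitions with walks of length $a+b$ that
end at $\delta+a=(a,a+1,\dots,L)$, where
\[ L=a+c-1. \]
Complementation takes $w$ to the walk $t\mapsto w(a+b-t)^*$, where
\[ (s_1,\dots,s_c)^*=(L-s_c,\dots,L-s_1). \]

Finally, $[z^s]F$ is the coefficient of $z_1^{s_1}\cdots z_c^{s_c}$ in $F$,
and $\Delta(z)=\prod_{j<k}(z_k-z_j)$. A polynomial is \emph{alternating} if,
like $\Delta$, it changes sign when two variables are exchanged. In that case
$[z^s]F=0$ whenever $s$ has a repeated entry.

\section{Arbitrary plane partitions}

Given numbers $u_1,\dots,u_n$, weight a walk by one factor $u_t$ for each
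coordinate that advances at step $t$.

\begin{lemma}\label{l:walk}
If $s\in\Z^c$ is weakly increasing, the total weight of the walks of length
$n$ ending at $s$ is
\[ [z^s]\ \Delta(z)\prod_{k=1}^c\prod_{t=1}^n(1+u_tz_k). \]
\end{lemma}

\begin{proof}
For $n=0$, the only term of $\Delta$ with weakly increasing exponents is
$z^\delta$. Let $n>0$. If $s$ has a repeated entry, both quantities vanish.
Otherwise $s-e$ is weakly increasing for every $e\in\{0,1\}^c$, and each
quantity is the sum over $e$ of $u_n^{e_1+\dots+e_c}$ times its counterpart
for $n-1$ and $s-e$. The lemma follows by induction.
\end{proof}

So plane partitions are counted by the coefficient of $z^{\delta+a}$ in an
alternating polynomial. There is much freedom in how this coefficient is
extracted.

\begin{lemma}\label{l:degree}
Let $R(z_1,\dots,z_c)$ be a homogeneous polynomial of degree $\binom c2$.
There is a constant $\gamma$, depending only on $R$, such that for every $a$
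and every alternating polynomial $A$,
\[ [z_1^L\cdots z_c^L]\,AR=\gamma\,[z^{\delta+a}]A. \]
\end{lemma}

\begin{proof}
We may assume that $R$ is a monomial $z^e$. The left side is then $[z^s]A$,
with $s_k=L-e_k$. If $e$ has a repeated entry, take $\gamma=0$. Otherwise the
$e_k$ are distinct nonnegative integers with sum $\binom c2$, so $e$ is a
permutation of $(c-1,\dots,1,0)$. Then $s$ is the same permutation of
$\delta+a$, and we take $\gamma$ to be its sign.
\end{proof}

\section{Self-complementary plane partitions}

\begin{theorem}[Kuperberg, Stembridge]\label{t:main}
For all $a,b,c$,
\[ N_\kappa(a,b,c)=N(a,b,c)_{-1}. \]
Moreover, on the vector space whose basis is the set of plane partitions in
the box, over any field of characteristic other than $2$, the linear maps
$T\mapsto\kappa(T)$ and $T\mapsto(-1)^{|T|}T$ are conjugate.
\end{theorem}

\begin{proof}
Some two sides of the box have the same parity, so we may assume that
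$a+b=2m$. Put
\[ F=\Delta(z)\prod_{k=1}^c(1+z_k)^m,\qquad
   A=\Delta(z)\prod_{k=1}^c(1+z_k^2)^m. \]

A walk fixed by $\kappa$ is determined by its first half, which can be any
walk of length $m$ whose endpoint $s$ satisfies $s=s^*$. By
Lemma~\ref{l:walk},
\begin{equation}\label{e:half}
N_\kappa(a,b,c)=\sum_{\substack{s_1<\dots<s_c\\ s=s^*}}[z^s]F.
\end{equation}
Next apply Lemma~\ref{l:walk} to walks of length $2m$, with weights
$i,-i,\dots,i,-i$, where $i^2=-1$. Adding a cube delays one advance by one
step, which negates the weight. Hence
\begin{equation}\label{e:signed}
[z^{\delta+a}]A=\varepsilon\,N(a,b,c)_{-1},
\end{equation}
where $\varepsilon$ is the weight of the empty plane partition: $1$ if $a$ is
even, and $i^c$ if $a$ is odd.

To connect the two counts, let $r=\lfloor c/2\rfloor$, write $k'=c+1-k$, and
set
\[ R=\prod_{1\le j<k\le c}(z_j+z_k)\ \prod_{k=1}^r\frac{z_{k'}}{z_k+z_{k'}}. \]
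The denominators cancel, so $R$ is a homogeneous polynomial of degree
$\binom c2$. It depends only on $c$. Since $(z_k-z_j)(z_k+z_j)=z_k^2-z_j^2$,
we have, as power series in $z_1,\dots,z_r$,
\begin{equation}\label{e:key}
AR=F(z_1^2,\dots,z_c^2)\prod_{k=1}^r\ \sum_{d_k\ge0}
   \Bigl(-\frac{z_k}{z_{k'}}\Bigr)^{d_k}.
\end{equation}
We compare the coefficients of $z_1^L\cdots z_c^L$. On the left,
Lemma~\ref{l:degree} and \eqref{e:signed} give
$\gamma\varepsilon N(a,b,c)_{-1}$, where $\gamma$ depends only on $c$.

On the right, a monomial $z^s$ of $F$ contributes when
\[ 2s_k+d_k=L=2s_{k'}-d_k\qquad(1\le k\le r) \]
and, if $c$ is odd, $2s_{r+1}=L$. These conditions say that $s=s^*$ and
$s_1,\dots,s_r\le L/2$, with $d_k=L-2s_k$. The contribution is therefore
$(-1)^{rL}[z^s]F$. We may discard the vectors $s$ with a repeated entry.
Permuting the $r$ pairs $(s_k,s_{k'})$ groups the others into classes of size
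$r!$, each containing exactly one increasing vector. These are even
permutations of the entries of $s$, so $[z^s]F$ is constant on each class. By
\eqref{e:half},
\[ \gamma\,\varepsilon\,N(a,b,c)_{-1}=(-1)^{rL}\,r!\,N_\kappa(a,b,c). \]

The case $a=b=0$ shows that $\gamma=(-1)^{r(c-1)}r!$. Thus
\[ \varepsilon\,N(a,b,c)_{-1}=(-1)^{ra}N_\kappa(a,b,c). \]
If $a$ or $c$ is even, then $\varepsilon=(-1)^{ra}$ and the two counts agree.
Otherwise the box has odd volume, so $N_\kappa(a,b,c)=0$, and the equation
forces $N(a,b,c)_{-1}=0$ as well.

Finally, both linear maps are involutions, and so are diagonalizable with
eigenvalues $\pm1$. Their $(-1)$-eigenspaces have dimensions $(N-N_\kappa)/2$
and $(N-N_{-1})/2$, which we have just shown to be equal.
\end{proof}

Stanley's form of the answer can be read off from \eqref{e:signed}.

\begin{corollary}[Stanley]
If $a+b$ and $abc$ are even, then
\[ N_\kappa(a,b,c)=
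N\bigl(\lceil\tfrac a2\rceil,\lfloor\tfrac b2\rfloor,\lceil\tfrac c2\rceil\bigr)\,
N\bigl(\lfloor\tfrac a2\rfloor,\lceil\tfrac b2\rceil,\lfloor\tfrac c2\rfloor\bigr).
\]
\end{corollary}

\begin{proof}
For $h(x)=\sum h_nx^n$, the coefficient of $z^{\delta+a}$ in
$\Delta(z)\prod h(z_k)$ is $\det(h_{a+j-k})_{j,k=1}^c$. By
Lemma~\ref{l:walk}, the choice $h=(1+x)^{a+b}$ gives
$N(a,b,c)=\det\binom{a+b}{a+j-k}$. The choice $h=(1+x^2)^m$ gives
$\varepsilon N_\kappa(a,b,c)$, and now the entries with $a+j-k$ odd vanish.
If $a$ is odd, exchange rows $2j-1$ and $2j$ for each $j\le r$, which removes
the sign $\varepsilon=(-1)^r$. In either case the odd and the even indices now
form two diagonal blocks. Their entries are $\binom m{\lceil a/2\rceil+j-k}$
and $\binom m{\lfloor a/2\rfloor+j-k}$, so their determinants are the two
stated factors.
\end{proof}

\section{Transpose-complement plane partitions}

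Let $a=b$, and let $\tau$ transpose every layer. Kuperberg \cite{Kuperberg}
also compares $N_{\kappa\tau}(a,a,c)$, the number of plane partitions fixed by
$\kappa\tau$, with $N_\tau(a,a,c)_{-1}$, the sum of $(-1)^{|T|}$ over those
fixed by $\tau$. The same device of counting exponents and emptying the box
handles this case. On words, $\kappa\tau$ exchanges zeros with ones, and
$\tau$ does so and also reverses the word. Again let $r=\lfloor c/2\rfloor$.

A walk is fixed by $\tau$ when $w_k(2a-t)=w_k(t)+a-t$ for all $k$ and $t$, so
it amounts to an arbitrary walk of length $a$. The squares of a symmetric
diagram off the diagonal come in pairs, and those on the diagonal correspond
to the zeros in the first half of its word. Lemma~\ref{l:walk} therefore gives
\[ N_\tau(a,a,c)_{-1}=\sum_{s_1<\dots<s_c}[z^s]G,
   \qquad G=\Delta(z)\prod_{k=1}^c(z_k-1)^a. \]
If we require only that $s_{2k-1}\le s_{2k}$ for $k\le r$, this sum is
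multiplied by $r!$. Indeed, moving the $j$th and $k$th entries of an
increasing vector to the front has sign $(-1)^{j+k-1}$. These signs sum to $r$
over $j<k$, and we can repeat with the other $c-2$ entries. It follows that
$r!\,N_\tau(a,a,c)_{-1}$ is the constant term of
\begin{equation}\label{e:fold}
G(-x_1^2,-x_1^{-2},\dots,-x_r^2,-x_r^{-2})
\prod_{k=1}^r\sum_{d\ge0}(-x_k^2)^d,
\end{equation}
where $G$ has the extra argument $z_c=1$ if $c$ is odd.

If $c$ is odd and $a>0$, then \eqref{e:fold} vanishes. So does
$N_{\kappa\tau}(a,a,c)$, because the middle layer cannot be fixed. Suppose now
that $c=2r$, and put $X_k=x_k^2+x_k^{-2}$. In \eqref{e:fold}, the four factors
of $\Delta$ that involve both $x_j$ and $x_k$ multiply to $(X_k-X_j)^2$. Thus
\eqref{e:fold} equals $B_{2a}Q$, where
\[ B_n=\Delta(X)\prod_{k=1}^r(x_k-x_k^{-1})(x_k+x_k^{-1})^n,\qquad
   Q=\frac{\Delta(X)}{x_1\cdots x_r}. \]
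The Laurent polynomial $B_n$ changes sign when two variables are exchanged or
one is inverted. All exponents in $B_0$ and in $Q$ are odd and at most $2r-1$
in absolute value.

In the coordinates $y_k(t)=2w_k(t)-t-c+1$, the map $\kappa\tau$ is
$y_k\mapsto-y_{k'}$. Keeping the last $r$ coordinates, we see that
$N_{\kappa\tau}(a,a,c)$ counts paths of length $2a$ from
$\rho=(1,3,\dots,2r-1)$ to itself, with steps in $\{\pm1\}^r$, that stay in
the region $0<p_1<\dots<p_r$. If $0\le p_1\le\dots\le p_r$ all have the same
parity, the number of such paths of length $n$ from $\rho$ to $p$ is
$[x^p]B_n$. This is the induction of Lemma~\ref{l:walk}: the two numbers agree
for $n=0$, vanish when one of the inequalities is an equality, and otherwise
obey the same recurrence. Hence $N_{\kappa\tau}(a,a,c)=[x^\rho]B_{2a}$.

Consider a monomial $x^{-p}$ of $Q$. If two entries of $p$ have the same
absolute value, then $[x^p]B_{2a}=0$. If not, $p$ is a signed permutation of
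$\rho$, and $[x^p]B_{2a}=\pm[x^\rho]B_{2a}$ with a sign independent of $a$.
So
\[ r!\,N_\tau(a,a,c)_{-1}=\gamma'N_{\kappa\tau}(a,a,c) \]
with $\gamma'$ independent of $a$. For $a=0$ both counts are $1$, whence
$\gamma'=r!$. We have proved:

\begin{theorem}[Stembridge, Kuperberg]
For all $a$ and $c$,
\[ N_{\kappa\tau}(a,a,c)=N_\tau(a,a,c)_{-1}. \]
\end{theorem}

\section{Remarks on the multiplier}\label{s:remarks}

For even $c$, Schur \cite{Schur} showed that the Pfaffian of
$(z_k-z_j)/(z_k+z_j)$ is the product of its entries above the diagonal. Our
$R$ is one term of this Pfaffian, with denominators cleared and with each
numerator $z_{k'}-z_k$ shortened to $z_{k'}$. Lemma~\ref{l:degree} is the
familiar degree argument by which such identities are proved. Schur's identity
itself is not needed, since the empty box determines $\gamma$.

The comparison of coefficients in \eqref{e:key} remains valid when
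$\prod(1+z_k)^m$ is replaced by a Schur polynomial $s_\lambda$. It then says
that the rectangular Schur polynomial $s_{(a^c)}$ occurs in
$s_\lambda(z_1^2,\dots,z_c^2)$ with coefficient $\pm1$ if $\lambda$ is its own
complement in the rectangle, and $0$ otherwise. This fact is known. It is the
Frobenius--Schur indicator theorem for $\mathrm{SU}(c)$, and a special case of
the domino rule of Carr\'e and Leclerc \cite{CL}; see also \cite{Rush}. The
group in the background is thus $\mathrm{SU}(c)$, attached to the height of
the box, rather than the group $\mathrm{SL}(a+b)$ of the minuscule method.

\end{document}
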